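# The law of the random determinant below the fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be an $n\times n$ matrix with i.i.d. real entries. For every centered entry law of finite variance we determine the asymptotic distribution of $\log|\det A_n|$. This gives necessary and sufficient conditions for the classical logarithmic law and for asymptotic normality, which can fail. We also prove a central limit theorem for regularly varying tails of every index $\alpha\in(0,4)$. For $\alpha<2$ the fluctuations have order $\sqrt n$, and we compute the limiting variance in closed form. For Cauchy entries it is $\pi^2/4-2\log2$.

## 1. Introduction

Let $A_n=(a_{ij})$ have entries that are independent copies of a real random variable $\xi$, and put $L_n=\log|\det A_n|$. When $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$, Girko's logarithmic law [G] is the statement
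$$\frac{L_n-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\Rightarrow\mathcal N(0,1).\tag{1.1}$$

**Previous results.** Nguyen and Vu [NV] proved (1.1) for subexponential tails. Bao, Pan and Zhou [BPZ] proved it under a finite fourth moment. The best results to date are those of Liu, Shao, Shi and Xu [LSSX], who assume $\mathbb E[\xi^4/\log^q(e+|\xi|)]<\infty$. They obtain (1.1) when $q=1/2$. If $\xi$ also has a bounded density, they obtain a Gaussian limit at the classical scale when $q=1$, and at the scale of the standard deviation for any $q$. They also treat non-identically distributed entries and rates of convergence, which we do not consider.

All these results require a fourth moment up to logarithmic factors. For heavier tails there are limit theorems for two related objects. One is the determinant of a sample correlation matrix, down to tail index three [HP, LLXZ]. The other is a smooth linear statistic of a heavy-tailed Hermitian matrix [BGM, BM]. Neither gives the law of $L_n$.

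**New results.** Put
$$h=\tfrac12\log(1+\xi^2/n),\qquad Y_n=\tfrac12\sum_{i,j}\log(1+a_{ij}^2/n),\qquad m_4(t)=\mathbb E[\xi^4;|\xi|\le t].$$
Let $g$ be a standard normal variable independent of $A_n$.

**Theorem 1.** Suppose only that $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. There are constants $c_n$ such that
$$\sup_x\Big|\mathbb P(L_n\le x)-\mathbb P\Big(c_n+Y_n-\mathbb EY_n+\sqrt{\tfrac12\log n}\;g\le x\Big)\Big|\to0 .$$
One can take $c_n=\frac12\log(n-1)!-D_n+o(\sqrt{\log n})$, where $D_n\asymp\mathbb E\min(\xi^4,n\xi^2)$.

Thus the fluctuations of $L_n$ are those of an explicit sum of independent variables.

**Corollary 2.** Let $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$.

(a) The law (1.1) holds if and only if $m_4(t)=o(\sqrt{\log t})$.

(b) It holds with some deterministic centering in place of $\frac12\log(n-1)!$ if and only if $m_4(t)=o(\log t)$.

(c) Let $b_n>0$ solve $b_n^2=\frac12\log n+n^2\mathbb E\min(h^2,b_n^2)$. Some affine normalization of $L_n$ converges to $\mathcal N(0,1)$ if and only if $n^2\mathbb P(h>\varepsilon b_n)\to0$ for every $\varepsilon>0$. The scale is then $b_n$.

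(d) The condition in (c) holds if $\log m_4(t)=o(\sqrt{\log t})$. This is sharp. For every $\varepsilon>0$ there is a law with $\log m_4(t)\le6\varepsilon\sqrt{\log t}$ for large $t$ such that, along a subsequence and after centering, $L_n/\sqrt{\log n}$ converges to an independent sum $\mathcal N(0,\frac12)+\varepsilon\,\mathrm{Poisson}(1)$.

For the next theorem put $a_n=\sqrt{n\operatorname{Var}\xi}$ if $\mathbb E\xi^2<\infty$. Otherwise define $a_n$ by $n\mathbb E(1-e^{-\xi^2/a_n^2})=1$. Let $\psi=\Gamma'/\Gamma$, and let $\gamma$ be Euler's constant.

**Theorem 3.** Suppose that $\mathbb P(|\xi|>t)$ is regularly varying with index $-\alpha$, where $0<\alpha<4$. There are constants $c_n$ such that $(L_n-c_n)/\sqrt{v_n}\Rightarrow\mathcal N(0,1)$, with $v_n$ as follows.

(a) If $2\le\alpha<4$, then
$$v_n=C_\alpha n^2\,\mathbb P(|\xi|>a_n),\qquad C_\alpha=\frac\alpha4\int_0^\infty\frac{\log^2(1+u^2)}{u^{\alpha+1}}\,du .$$

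(b) If $0<\alpha<2$, then $v_n=\sigma_\alpha^2n$, where
$$\sigma_\alpha^2=\frac{\pi^2}{12}\Big(\frac4{\alpha^2}-1\Big)+\frac{\psi(\alpha/2)+\gamma}{\alpha}>0 .$$

In particular $\sigma_1^2=\pi^2/4-2\log2$. No density or symmetry is assumed in any of these results. Outside the range of Corollary 2(a), we do not give the centering in closed form.

**Method.** We separate a block of last rows from the rest of the matrix. In the finite variance case, the Efron–Stein inequality shows that the first block contributes $Y_n$. Girko's method of perpendiculars shows that the last block contributes the Gaussian.

For $\alpha<2$ the last block is negligible, but the large entries interact. As in [BGM], we express the martingale variance through two partially shared copies of the matrix. This leads to a bivariate form of the stable cavity equation of [CB, BCC], here at the hard edge and without regularization. We show that this equation is monotone, concave and variational. These properties give uniqueness and the value of $\sigma_\alpha^2$.

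## 2. Preliminaries

Constants $c,C>0$ may depend on the law of $\xi$ and may change from line to line. "W.o.p." means with probability $1-O(n^{-D})$ for every $D$, and "w.h.p." means with probability $1-O(n^{-c})$.

We use the Efron–Stein inequality in the form $\operatorname{Var}f\le\sum_i\mathbb E(f-f_i)^2$, where $f_i$ is any function not depending on the $i$th independent input.

**Smoothing and recentering.** In all our cases $\xi$ is nondegenerate and has a finite moment of some positive order. Lemma A.1 of [BC] then has the following consequence. For any polynomially bounded deterministic $\mu_n$, all singular values of $A_n-\mu_n\mathbf 1\mathbf 1^T$ lie in $[n^{-C},n^C]$ with probability tending to one.

By interlacing, replacing $\xi$ with $\xi-\mu_n$ therefore changes $L_n$ by $O_P(\log n)$. Next add to each entry an independent copy of $\delta\zeta$, where $\zeta$ is uniform on $[-\sqrt3,\sqrt3]$ and $\delta=n^{-C'}$ with $C'$ large. This changes $L_n$ by $o_P(1)$. We always add this noise, so all submatrices have full rank almost surely.

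Call $Z>0$ *tame* if $\mathbb P(|\log Z|>C\log n+u)\le e^{-cu}$ for $u\ge0$. For tame $Z$ and any event $E$,
$$\mathbb E[|\log Z|^p;E]\le C_p(\log n)^p(\mathbb P(E)+n^{-10}).\tag{2.1}$$
After smoothing, every unit linear form in a row has density at most $n^C$. Hence the distance from a row to an independent proper subspace is tame. If the codimension is at least two, this remains true when one coordinate of the row is set to zero.

**Linear algebra.** Let $B$ have fewer rows than columns, with rows $x_i$ and columns $b_j$. Let $P$ be the orthogonal projection onto $\ker B$, and let $G=(BB^T)^{-1}$. A superscript $(I)$ denotes deletion of the rows in $I$, and $[j]$ denotes deletion of column $j$. Schur complements give
$$(G_{II})^{-1}=(x_i^TP^{(I)}x_l)_{i,l\in I},\qquad \frac1{P_{jj}}=1+b_j^TG^{[j]}b_j,\qquad \frac{\det BB^T}{\det B^{(i)}B^{(i)T}}=x_i^TP^{(i)}x_i.\tag{2.2}$$

## 3. Finite variance

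Put
$$M=\mathbb E\min(\xi^4,n\xi^2),\quad N=\mathbb E\min(\xi^4,n^2),\quad s^2=\log n+N,\quad K=\lfloor ns^{-3/2}\rfloor .$$
Then $c\le N\le M=o(n)$, and $n^{1/4}\le K=o(n)$ for large $n$. Replace $\xi$ by $(\xi+\delta\zeta)/\sqrt{1+\delta^2}$. This changes $Y_n$ by $o(1)$ in $L^1$, and it changes $M$ and $N$ by bounded factors.

### 3.1 Delocalization

Call an array of independent variables with densities *admissible* if their squares are uniformly integrable, their variances tend to one uniformly, and their means are uniformly $O(n^{-1/2})$. The first lemma is a variant of the distance estimate in [TV].

**Lemma 4.** Let $z$ be an admissible vector of length at most $n$, and let $\Theta\succeq0$ be nonzero. For $\varepsilon>0$ and large $n$,
$$\mathbb P(z^T\Theta z\le(1-\varepsilon)\operatorname{tr}\Theta)\le C_\varepsilon\exp(-c_\varepsilon\operatorname{tr}\Theta/\|\Theta\|).$$
Moreover, $z^T\Theta z/\operatorname{tr}\Theta\to1$ in probability whenever $\operatorname{tr}\Theta/\|\Theta\|\to\infty$.

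*Proof.* Choose $T$ so that $\mathbb P(|z_j|>T)\le\varepsilon/8$ and $\operatorname{Var}(z_j\mid|z_j|\le T)\ge1-\varepsilon/4$ for all $j$. Let $J=\{j:|z_j|\le T\}$. By Hoeffding's inequality, $\sum_{j\in J}\Theta_{jj}\ge(1-\varepsilon/4)\operatorname{tr}\Theta$ outside an event of the stated probability.

Condition on such a $J$ and on the coordinates outside it. Then $|\Theta^{1/2}z|$ is a convex, $\|\Theta\|^{1/2}$-Lipschitz function of independent variables bounded by $T$. Its second moment is at least $(1-\varepsilon/2)\operatorname{tr}\Theta$. Talagrand's convex concentration inequality proves the first claim. The second follows because $\mathbb Ez^T\Theta z\le(1+o(1))\operatorname{tr}\Theta+C\|\Theta\|$. ∎

**Lemma 5.** Let $B$ be an admissible $(n-k)\times n$ matrix with $k\ge\log^2n$. For each $\varepsilon>0$, w.o.p. $\max_jP_{jj}\le(1+\varepsilon)k/n$, uniformly in $k$.

*Proof.* It suffices to prove the bound with $C\varepsilon$ in place of $\varepsilon$. We may therefore assume $m=n-k\ge\varepsilon n$. Fix $j$ and write $G$ for $G^{[j]}$. Split the rows of $B^{[j]}$ into blocks of size $\ell=\lfloor\log^{3/2}n\rfloor$, leaving fewer than $\ell$ over. Put $r=\lfloor\varepsilon\ell\rfloor$.

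For a block $I$ let $\Gamma=(G_{II})^{-1}$. Given the other rows, the diagonal entries of $\Gamma$ are independent, by (2.2). Each is the squared norm of a projection of rank $k-1+\ell\sim k$. By Lemma 4 and Chernoff's bound, w.o.p. every block has $q\ge(1-\varepsilon)\ell$ diagonal entries at most $(1+\varepsilon)k$.

The $q$ smallest eigenvalues of $\Gamma$ then sum to at most $q(1+\varepsilon)k$. By Cauchy–Schwarz, the eigenvalues of $G_{II}$ other than the $r$ largest sum to at least
$$\frac{(q-r)^2}{q(1+\varepsilon)k}\ge(1-C\varepsilon)\frac\ell k .$$

Form $\widehat G\preceq G$ by capping the eigenvalues of $G$ at its $r$th largest eigenvalue. Then $\operatorname{tr}\widehat G\ge r\|\widehat G\|$ and $\operatorname{rank}(G-\widehat G)\le r$. Interlacing in each block gives $\operatorname{tr}\widehat G\ge(1-C\varepsilon)m/k$. The column $b_j$ is independent of $\widehat G$, so Lemma 4 gives $b_j^TGb_j\ge(1-C\varepsilon)m/k$ w.o.p. Now apply (2.2). ∎

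### 3.2 The first $n-K$ rows

Let $B$ consist of these rows. Put $F=\log\det BB^T$, and let $Y'$ be their contribution to $Y_n$.

**Proposition 6.** $\operatorname{Var}(F-2Y')=o(s^2)$.

*Proof.* Fix an entry $(i,j)$. Put $k=K+1$, $Q=(n/k)P^{(i)}$, $\pi_j=Q_{jj}$ and $\tau=a_{ij}/\sqrt n$. Let $y$ be row $i$ divided by $\sqrt n$, with coordinate $j$ set to zero. Define
$$Z_0=y^TQy,\qquad\theta=\pi_j/Z_0,\qquad\omega=(Qy)_j/\sqrt{\pi_jZ_0}\in[-1,1].$$
By (2.2), the difference between $F-2Y'$ and its value at $a_{ij}=0$ is
$$\Delta=\log\frac{1+\theta\tau^2}{1+\tau^2}+\log\Big(1+\frac{2\omega\sqrt\theta\,\tau}{1+\theta\tau^2}\Big)=:\Delta_1+\Delta_2 .$$
Since $\Delta$ is a combination of three logarithms of tame variables, (2.1) applies to it.

Let
$$\Omega=\{\pi_j\le2,\ Z_0\ge\tfrac12,\ \operatorname{tr}G^{(i)[j]}\le2n/k\}.$$
This event is independent of $\tau$. It holds w.o.p. by Lemmas 4 and 5, because each diagonal entry of $G^{(i)[j]}$ is the inverse squared distance from a row to an independent subspace of codimension $k$.

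Exchangeability gives $\mathbb E\pi_j=1$, so Lemma 5 implies $\pi_j\to1$ in probability. Lemma 4 gives $Z_0\to1$, and hence $\theta\to1$, in probability. On $\Omega$ we have $\theta\le4$. Integrating first over $y$ and then over column $j$ gives
$$\mathbb E[1/\theta;\Omega]\le\tfrac kn(1+2n/k)\le3 .$$
So $\log^2\theta$ is uniformly integrable on $\Omega$, and $\mathbb E[\log^2\theta;\Omega]\to0$.

Differentiating in $\log\theta$ shows that $|\Delta_1|\le4|\log\theta|\min(\tau^2,1)$ on $\Omega$. Thus $\mathbb E[\Delta_1^2;\Omega]=o(N/n^2)$.

Next, $\mathbb E[(Qy)_j^2\mid Q]\le(Q^2)_{jj}/n=\pi_j/k$, so $\mathbb E[\omega^2;\Omega]\le2/k$. On $\Omega$, if $|\omega|\le1/2$ or $|\tau|\le1/8$, then $|\Delta_2|\le8|\omega\tau|$. The remaining part of $\Omega$ has probability at most $CN/(kn^2)$. We use (2.1) on that part and on $\Omega^c$. Altogether,
$$\mathbb E\Delta^2\le o(N/n^2)+C/(kn).$$
Efron–Stein now bounds the variance by $o(N)+Cs^{3/2}$. ∎

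**Lemma 7.** $\mathbb EF=\log(n!/K!)-D+O(\log s)$ for some $D\asymp M$.

*Proof.* For $K<k\le n$, let $P$ project onto the kernel of the first $n-k$ rows. Let $a$ be the next row, and put $Z=a^TPa/k$. By Gram–Schmidt it suffices to show
$$cM/n-C/k\le-\mathbb E\log Z\le CM/n+C/k .\tag{3.1}$$

Let $H(t)=\sqrt{1+t^2}-1\asymp\min(t^2,|t|)$. We have $\mathbb EZ=1$, and $Z-1-\log Z\asymp H(Z-1)$ when $Z\ge1/2$. The event $Z<1/2$ is negligible by Lemma 4 and (2.1). Write
$$Z-1=\sum_jt_j+V,\qquad t_j=P_{jj}(a_j^2-1)/k,\qquad\mathbb EV^2\le2/k .$$
Since $H(t+t')\le C(H(t)+H(t'))$, it is enough to prove (3.1) with $\mathbb EH(\sum t_j)$ in the middle.

Condition on $P$. By Lemma 5 we may assume $\max_jP_{jj}\le2k/n$. At least $n/3$ of the $P_{jj}$ are then at least $k/(2n)$. Hence
$$cM/n-C/n\le\sum_j\mathbb EH(t_j)\le CM/n.$$
Add the independent centered terms $t_j$ one at a time, using
$$cH(t)\mathbf 1_{|y|\le1}\le H(y+t)-H(y)-H'(y)t\le CH(t).$$
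The upper inequality gives $\mathbb EH\le CM/n=o(1)$ for every partial sum. So every partial sum lies in $[-1,1]$ with probability at least $1/2$. The lower inequality now completes the proof. ∎

### 3.3 The last $K$ rows

Call a row *heavy* if it has an entry of modulus greater than $\sqrt n$. This has probability $q\le N/n=o(1)$. We modify the model by conditioning the last $K$ rows not to be heavy.

The pair $(L_n,Y_n)$ is invariant under row permutations. Its law given the number of heavy rows is therefore the same in both models. By unimodality of the binomial law,
$$d_{TV}\big(\mathrm{Bin}(m,q),\mathrm{Bin}(m+1,q)\big)=q\max_l\mathbb P(\mathrm{Bin}(m,q)=l)\le C\sqrt{q/m}.$$
So the modification changes the law of $(L_n,Y_n)$ by at most $CK\sqrt N/n\le Cs^{-1/2}$ in total variation. We now work in the modified model.

An entry of the last rows has the form $\sigma z+\mu$, with $z$ standardized and
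$$|\mu|\le2\sqrt N/n,\qquad|\sigma^2-1|\le CM/n,\qquad\mathbb Ez^4\le CN .$$
The whole matrix is admissible.

For $k\le K$, let $P$ project onto the kernel of the first $n-k$ rows. Let $a=\sigma z+\mu\mathbf 1$ be the next row, and write
$$Z_k:=\frac{a^TPa}{k\sigma^2}=1+V_k+W_k,\qquad V_k=\frac1k\sum_{j\ne l}P_{jl}z_jz_l .$$
Here $W_k$ is the sum of the martingale difference $k^{-1}\sum_jP_{jj}(z_j^2-1)$ and terms involving $\mu$. The latter have $L^2$ norm at most $C\sqrt{N/n}/k$.

The projection decreases as rows are added. Lemma 5 therefore gives, for every $k\ge1$,
$$\mathbb E\,k^{-2}\sum_jP_{jj}^2\le k^{-1}\mathbb E\max_jP_{jj}\le\frac Cn\max\Big(1,\frac{\log^2n}k\Big).\tag{3.2}$$
Hence $\mathbb EW_k^2\le C(N/n)\max(1,k^{-1}\log^2n)$. Since $\mathbb EV_k^2\le2/k$ and $NK/n\le s^{1/2}$, we obtain
$$\sum_k\mathbb E(W_k^2+|V_kW_k|)\le Cs^{1/2},\qquad\sum_kW_k=o_P(s).\tag{3.3}$$

The $V_k$, taken in decreasing order of $k$, are martingale differences. Their conditional variances are $2/k-2k^{-2}\sum_jP_{jj}^2$. By (3.2) these sum to $2\log K+O(1)$ in $L^1$.

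The standard fourth moment bound for off-diagonal quadratic forms gives $\mathbb EV_k^4\le C(\mathbb Ez^4)^2/k^2\le Cs^4/k^2$ (see [LSSX, Appendix A]). Thus
$$\sum_{k\le s^4}\mathbb EV_k^2=O(\log s),\qquad\sum_{k>s^4}\mathbb E(|V_k|^3+V_k^4)=O(1).\tag{3.4}$$
It follows that $\sum V_k^2=2\log K+o_P(s)$ and $\sum\min(|V_k|^3,V_k^2)=o_P(s)$.

When $Z_k\ge1/2$, Taylor's formula gives
$$|\log Z_k-V_k-W_k+\tfrac12V_k^2|\le C\big(W_k^2+|V_kW_k|+\min(|V_k|^3,V_k^2)\big).$$
By Lemma 4, $Z_k\ge1/2$ for all $k\ge k_0$ except with probability $Ce^{-ck_0}$.

For each fixed $k$, $\log Z_k$ is tight. Indeed, $\mathbb EZ_k\le C$. Also, by (3.2), a unit vector $v$ in the range of $P$ satisfies $\|v\|_\infty\to0$ in probability. Lindeberg's theorem makes $v\cdot z$ conditionally asymptotically standard normal, which bounds $Z_k$ away from zero in probability.

Combining these facts with (3.3), and letting $k_0\to\infty$, gives
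$$\sum_{k\le K}\log Z_k=-\log K+\sum_{k\le K}V_k+o_P(s).\tag{3.5}$$

### 3.4 Proof of Theorem 1

We have $K\log\sigma^2=o(M)$ and $\log(n/K)=O(\log s)$. Proposition 6, Lemma 7 and (3.5) give
$$L_n=c_n'+Y'-\mathbb EY'+\tfrac12\sum_kV_k+o_P(s),\tag{3.6}$$
where $c_n'=\frac12\log(n-1)!-D/2+o(M)+o(s)$.

It is enough to treat two kinds of subsequence.

- If $s\le\log n$, then $\log K\sim\log n$. By (3.2), (3.4) and the martingale central limit theorem, the conditional law of $\sum V_k/\sqrt{2\log n}$ given the first $n-K$ rows converges in probability to $\mathcal N(0,1)$.
- If $s>\log n$, then both $\sum V_k$ and $\sqrt{\log n}\,g$ are $o_P(s)$.

In either case we may replace $\frac12\sum V_k$ in (3.6) by $\sqrt{\frac12\log n}\,g$. The cost is $o(1)$ in Kolmogorov distance and an additive error $o_P(s)$.

In the modified model, $Y_n-Y'$ has variance at most $CKN/n=o(s^2)$. Its mean differs from its original mean by $O(KM/n)=o(M)$. So we may also replace $Y'-\mathbb EY'$ by $Y_n$ minus its original mean, after changing $c_n'$ by $o(M)$. The resulting centering has the stated form, because $s\le\sqrt{\log n}+CM$.

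It remains to check that errors $o_P(s)$ are negligible in Kolmogorov distance. Esseen's inequality [P, Chapter 2] states that, for independent $X_i$ with symmetrizations $\tilde X_i$,
$$\sup_x\mathbb P\Big(x\le\sum X_i\le x+\lambda\Big)\le C\lambda\Big(\sum\mathbb E\min(\tilde X_i^2,\lambda^2)\Big)^{-1/2}.$$
Let $\xi'$ be an independent copy of $\xi$. Restricting to $\{|\xi|>2,\ \xi'^2\le2\}$ shows that $n^2\mathbb E\min(\tilde h^2,1)\ge c(N-16)$. Therefore, for $\lambda\ge1$,
$$\sup_x\mathbb P(x\le Y_n\le x+\lambda)\le C\lambda\,(N-16)_+^{-1/2}.\tag{3.7}$$
Taking the Gaussian term into account, $Y_n+\sqrt{\frac12\log n}\,g$ gives mass $O(\varepsilon)$ to every interval of length $\varepsilon s$. ∎

### 3.5 Consequences

*Proof of Corollary 2.* We have $\operatorname{Var}Y_n\le CM$ and
$$m_4(\sqrt n)\le N\le M\le C\sum_{l\ge0}4^{-l}m_4(2^l\sqrt n).$$
So, for $p>0$, the three conditions $m_4(t)=o(\log^pt)$, $N=o(\log^pn)$ and $M=o(\log^pn)$ are equivalent.

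(b) Sufficiency follows from Theorem 1 and the variance bound. Conversely, suppose the limit holds. Comparing characteristic functions shows that $Y_n$ is within $o_P(\sqrt{\log n})$ of a constant. Then (3.7) forces $N=o(\log n)$.

(a) By (b) we may assume $M=o(\log n)$. Then (1.1) is equivalent to $D_n=o(\sqrt{\log n})$, and $D_n\asymp M$.

(c) By Theorem 1, any scale $B_n$ giving a normal limit satisfies $B_n\ge c\sqrt{\log n}$. So the summands $h/B_n$ are infinitesimal. Also $n^2(\mathbb Eh)^2\le1/4$. By the classical normal convergence criterion [P], convergence to $\mathcal N(0,1)$ at scale $B_n$ is equivalent to
$$n^2\mathbb P(h>\varepsilon B_n)\to0\ \text{ for all }\varepsilon>0,\qquad\tfrac12\log n+n^2\mathbb E[h^2;h\le B_n]\sim B_n^2 .$$
These conditions force $B_n\sim b_n$. For $B_n=b_n$, the first implies the second.

(d) The hypothesis gives $\mathbb P(|\xi|>t)\le t^{-4}e^{o(\sqrt{\log t})}$. Hence $n^2\mathbb P(h>\varepsilon\sqrt{\log n})\le e^{-(4\varepsilon-o(1))\sqrt{\log n}}\to0$.

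For the example, take a very rapidly increasing sequence $n_l$ and put $t_l=\sqrt{n_l}\,e^{\varepsilon\sqrt{\log n_l}}$. Give each of $\pm t_l$ mass $1/(2n_l^2)$. Put the remaining mass on two symmetric points, chosen so that the variance is one. The bound on $m_4$ holds because $4\sqrt2<6$.

At $n=n_l$, the number of entries of modulus $t_l$ is asymptotically $\mathrm{Poisson}(1)$. Each contributes $(\varepsilon+o(1))\sqrt{\log n}$ to $Y_n$. Larger entries are absent with probability tending to one. Smaller entries contribute variance $o(\log n)$. Apply Theorem 1. ∎

*Proof of Theorem 3 when $\mathbb E\xi^2<\infty$.* Center and scale $\xi$. Apart from a deterministic shift, this costs $O_P(\log n)$. Karamata's theorem gives $\operatorname{Var}Y_n\sim v_n=n^{2-\alpha/2+o(1)}$ and $n^2\mathbb Eh^4=O(v_n)$. Apply Theorem 1 and Lyapunov's theorem. ∎

## 4. Infinite variance: cavity estimates

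From now on $0<\alpha\le2$, $\mathbb E\xi^2=\infty$ and $\beta=\alpha/2$. We have $a_n=n^{1/\alpha+o(1)}$. By Section 2 we may take the entries to be copies of
$$x=(\xi-\mu_n+\delta\zeta)/a_n,\qquad\mu_n=\mathbb E[\xi;|\xi|\le a_n].$$
Put $k=\lfloor n^{1/4}\rfloor$ and $m=n-k$. Let $F$ be the logarithm of the Gram determinant of the first $m$ rows. Each remaining Gram–Schmidt distance is tame, so
$$L_n=n\log a_n+F/2+O_P(k\log n).$$
Since $v_n=n^{1-o(1)}$, it suffices to study $F$.

### 4.1 Scalar estimates

Let $\Psi_n(\lambda)=n\mathbb E(1-e^{-\lambda x^2})$, an increasing concave function. For a small $\eta>0$ the following hold.

**(P1)** $\Psi_n(\lambda)\to\lambda^\beta$, and $\Psi_n(\lambda)\ge c\lambda^\eta$ for $1\le\lambda\le n^\eta$.

**(P2)** For $T\ge1$, the variable $x_T=x\mathbf 1_{|\xi|\le Ta_n}$ satisfies
$$\mathbb P(x\ne x_T)\le CT^{-\eta}/n,\qquad|\mathbb Ex_T|\le CT/n,\qquad\mathbb Ex_T^2\le CT^2/n.$$

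**(P3)** If $x'$ is an independent copy of $x$ and $0<\varepsilon<1/2$, then $\mathbb P(|x-x'|\ge2n^{-\varepsilon})\ge n^{\alpha\varepsilon/2-1}$ for large $n$.

With $\xi/a_n$ in place of $x$, (P1) follows from Karamata's Tauberian theorem and Potter's bounds. Put $e_n^2=(\mu_n^2+\delta^2)/a_n^2$. The function $u\mapsto(1-e^{-u^2})^{1/2}$ is Lipschitz, so the shift and the noise change $\Psi_n(\lambda)^{1/2}$ by at most $C(\lambda ne_n^2)^{1/2}$.

This error is relatively negligible in the range required. If $\alpha<2$, then $ne_n^2\le n^{-c}$. If $\alpha=2$, then $\mu_n$ is bounded, while $v^{-1}\mathbb E(1-e^{-v\xi^2})\to\infty$ as $v\to0$. Property (P2) follows from Potter's bounds and the definitions of $a_n$ and $\mu_n$. Property (P3) follows from $\mathbb P(|\xi|>t)=t^{-\alpha+o(1)}$.

Now let $x$ denote a vector of at most $2n$ independent entries. For symmetric $\Theta$ and $T\ge1$,
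$$\mathbb P\Big(\Big|x^T\Theta x-\sum_j\Theta_{jj}x_j^2\Big|>T^3\|\Theta\|_F/n\Big)\le CT^{-\eta}.\tag{4.1}$$
If $\Theta\succeq0$, then also
$$\mathbb P(x^T\Theta x>T^3\operatorname{tr}\Theta/n)\le CT^{-\eta}.\tag{4.2}$$
To see this, truncate as in (P2). The off-diagonal form then has $L^2$ norm at most $CT^2\|\Theta\|_F/n$. For $\Theta\succeq0$, the full form has mean at most $CT^2\operatorname{tr}\Theta/n$.

We also need two facts about weights $\lambda_j\ge0$ that are independent of $x$. Both use $\mathbb E_xe^{-\sum\lambda_jx_j^2}=\prod_j(1-\Psi_n(\lambda_j)/n)$.

First, suppose that at least $\theta n$ weights are at least $\theta$, where $0<\theta\le1$. Then (P1) and concavity give
$$\mathbb P_x\Big(\sum\lambda_jx_j^2\le2/t\Big)\le e^{2-\theta\Psi_n(\theta t)}\le e^{2-c\theta^2t^\eta}\qquad(1\le t\le n^\eta).\tag{4.3}$$

Second, suppose that $n^{-1}\sum\lambda_j^2=O_P(1)$. The convergence in (P1) is locally uniform, and $\Psi_n(\lambda)\le C(1+\lambda)$. Hence
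$$\mathbb E_x\exp\Big(-\sum\lambda_jx_j^2\Big)=\exp\Big(-\frac1n\sum\lambda_j^\beta\Big)+o_P(1).\tag{4.4}$$

### 4.2 Diagonal entries

Let $B$ be any matrix of independent copies of $x$ with $m-O(1)$ rows and $n-O(1)$ columns. Put
$$Q=\frac nkP,\qquad R=\frac knG,\qquad\pi_j=Q_{jj},\qquad\rho_i=R_{ii}.$$
Then $\operatorname{tr}Q\sim n$, and (2.2) becomes
$$(R_{II})^{-1}=\Gamma:=(x_i^TQ^{(I)}x_l)_{i,l\in I},\qquad\frac1{\rho_i}=x_i^TQ^{(i)}x_i,\qquad\frac1{\pi_j}=\frac kn+b_j^TR^{[j]}b_j .\tag{4.5}$$

**Lemma 8.** W.o.p. at least $n/3$ of the $\rho_i$ are at least $c$. For every $\varepsilon>0$, w.o.p. all $\pi_j$ and $\rho_i$ are at most $n^\varepsilon$.

*Proof.* Put $r=\lceil\log^2n\rceil$, and let $I$ be a fixed set of $r$ rows. Given the other rows, the $\Gamma_{ii}$ are independent. By (4.2) and Chernoff's bound there is a constant $C_0$ such that, w.o.p.,
$$\Gamma_{ii}\le C_0\quad\text{for at least half of the }i\in I.\tag{4.6}$$
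Since $1/\rho_i\le\Gamma_{ii}$, splitting the rows into blocks proves the first claim.

For the upper bounds we count sign patterns, in the spirit of Odlyzko [O]. Generate a row or column from pairs of independent entries $x_l,x_l'$ as
$$\tfrac12(x_l+x_l')+\epsilon_ld_l,\qquad d_l=\tfrac12|x_l-x_l'|,$$
with independent uniform signs $\epsilon_l$. By (P3), the set $J=\{l:d_l\ge n^{-\varepsilon}\}$ contains each index independently with probability at least $n^{\alpha\varepsilon/2-1}$.

*Bound on $\pi_j$.* Apply this construction to column $j$. W.o.p. we can choose $I\subset J$ of size $r$, independently of $B^{[j]}$. Apply (4.6) to $B^{[j]}$, and call the resulting set of indices $I_0$. Condition on everything except the signs in $I_0$.

Let $y$ be the difference of the columns given by two distinct sign patterns. Then $y$ is supported in $I_0$, and $|y_i|\ge2n^{-\varepsilon}$ for some $i$. By Cauchy–Schwarz,
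$$y^TR^{[j]}y=y_I^T\Gamma^{-1}y_I\ge y_i^2/\Gamma_{ii}\ge4n^{-2\varepsilon}/C_0 .$$
So at most one pattern has $b_j^TR^{[j]}b_j<n^{-2\varepsilon}/C_0$. There are at least $2^{r/2}$ patterns, so $\pi_j\le C_0n^{2\varepsilon}$ w.o.p.

*Bound on $\rho_i$.* Apply the construction to row $i$, and condition on $B^{(i)}$. By the bound just proved, we may assume $\max_j\pi_j^{(i)}\le n^{\alpha\varepsilon/4}$. Let $v_j$ be the columns of $(Q^{(i)})^{1/2}$.

For any set $I$ of fewer than $r$ indices, the squared distances of the $v_j$ from $\operatorname{span}(v_l:l\in I)$ sum to at least $(n/k)(k-O(1)-r)\ge n/2$. So at least $n^{1-\alpha\varepsilon/4}/4$ of these distances are at least $1/2$. The probability that $J$ misses all the corresponding indices is at most $\exp(-n^{\alpha\varepsilon/4}/4)$.

Take a union bound over the at most $n^r$ sets $I$. W.o.p. we can choose $j_1,\dots,j_r\in J$ such that each $v_{j_l}$ has distance at least $1/2$ from the span of its predecessors. Distinct sign patterns on these indices give values of $(Q^{(i)})^{1/2}x_i$ at distance at least $n^{-\varepsilon}$, as one sees from the last index at which they differ. At most one pattern has norm below $n^{-\varepsilon}/2$. Thus $\rho_i\le4n^{2\varepsilon}$ w.o.p. ∎

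**Lemma 9.** W.h.p.,
$$\frac1{\rho_i}=\sum_j\pi_j^{(i)}x_{ij}^2+O(n^{-c}),\qquad\frac1{\pi_j}=\sum_i\rho_i^{[j]}x_{ij}^2+O(n^{-c}).\tag{4.7}$$
The matrices $Q^{(i)}-Q$ and $R^{[j]}-R$ are positive semidefinite, and w.h.p. have trace $O(n^{1-c})$.

*Proof.* We have $\|Q\|_F\le Cn^{7/8}$. Apply (4.1) to the concatenation of two rows $i\ne l$. This gives $|x_i^TQ^{(il)}x_l|\le n^{-c}$ w.h.p. Inverting the $2\times2$ matrix in (4.5) gives
$$|R_{il}|\le\min\big(\rho_i\rho_l|x_i^TQ^{(il)}x_l|,\ \sqrt{\rho_i\rho_l}\big).$$
Use Lemma 8 with $\varepsilon$ small. On its event, $R_{il}^2$ has expectation at most $n^{-c}$. Markov's inequality gives $\|R\|_F\le n^{1-c}$ w.h.p. Now (4.7) follows from (4.1) and (4.5).

Both differences are positive semidefinite of rank one. The first has trace $n/k$. The second is dominated by $R^{[j]}$, so its trace is at most $\|R^{[j]}\|_F$. ∎

**Lemma 10.** For every $p\ge1$, the quantities $\mathbb E\pi_j^p$, $\mathbb E\min(\rho_i,n)^p$ and $\mathbb E|\log\rho_i|^p$ are bounded in $n$.

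*Proof.* The first claim of Lemma 8, together with (4.3) and (4.7), gives
$$\mathbb P(\pi_j>t)\le C_qt^{-q}+Cn^{-c}\qquad(1\le t\le n^c)$$
for every $q$, with $c$ independent of $q$. We have $\pi_j\le n$ always, and $\pi_j\le n^{c/(2p)}$ w.o.p. Integrating the tail bounds $\mathbb E\pi_j^p$.

Consequently $W=1+n^{-1}\sum_j(\pi_j^{(i)})^2$ has bounded moments of all orders. Since $\sum_j\pi_j^{(i)}\sim n$, Cauchy–Schwarz shows that the weights $\pi_j^{(i)}$ satisfy the hypothesis of (4.3) with $\theta=1/(5W)$. This gives the same tail bound for $\rho_i$, and hence the second claim.

For the third claim, (4.2) controls small values of $\rho_i$. Large values are controlled by the second claim, Lemma 8 and (2.1). ∎

### 4.3 Proof of Theorem 3 for $\alpha=2$

Here $\beta=1$. By (4.4) and (4.7), $\rho_i\to1$ in probability. Lemmas 8 and 10 then give $n^{-1}\sum_i\rho_i\to1$ in probability. Using (4.4) and (4.7) again, $\pi_j\to1$ in probability.

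We apply Efron–Stein over the rows to $F-\sum_{i\le m,\,j}\log(1+x_{ij}^2)$. Up to a term not depending on row $i$, this function equals $\log(1/\rho_i)-\sum_j\log(1+x_{ij}^2)$. By Lemma 8, (4.7) and (2.1), we may replace $1/\rho_i$ here by $n^{-\eta}+\sum_j\pi_j^{(i)}x_{ij}^2$, with an $L^2$ error $O(n^{-c})$.

Apply Efron–Stein once more, within row $i$. Setting $x_{ij}=0$ changes the expression by
$$\log(1+\theta_jx_{ij}^2)-\log(1+x_{ij}^2),\qquad\theta_j=\frac{\pi_j^{(i)}}{n^{-\eta}+\sum_{l\ne j}\pi_l^{(i)}x_{il}^2}.$$
By concavity, this has modulus at most $|\theta_j-1|\log(1+x_{ij}^2)$. The variable $\theta_j$ is independent of $x_{ij}$ and tends to one in probability. Its moments are bounded by (4.3), as in Lemma 10. Therefore
$$\operatorname{Var}\Big(F-\sum_{i\le m,\,j}\log(1+x_{ij}^2)\Big)\le Cn^{1-c}+o\big(n^2\mathbb E\log^2(1+x^2)\big).$$

Karamata's theorem gives
$$n^2\mathbb E\log^2(1+x^2)\sim4v_n=n^{1-o(1)},\qquad n^2\mathbb E\log^4(1+x^2)=O(v_n).$$
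Also $\mathbb E\log(1+x^2)=O(1/n)$ by (P2). Lyapunov's theorem finishes the proof. ∎

## 5. The case $0<\alpha<2$

### 5.1 A fixed point equation

Let $S$ be positive stable, with $\mathbb Ee^{-\lambda S}=e^{-\lambda^\beta}$. Let $\mathcal C$ be the convex set of functions on the positive quadrant of the form
$$f(u)=\mathbb E(u_1p_1+u_2p_2)^\beta,\qquad p_1,p_2\ge0,\quad\mathbb Ep_1^\beta=\mathbb Ep_2^\beta=1 .$$
It contains $f_0=u_1^\beta+u_2^\beta$ and $f_1=(u_1+u_2)^\beta$. By concavity and subadditivity, $f_1\le f\le f_0$ for all $f\in\mathcal C$. Put $d_0=f_0-f_1$.

For $f\in\mathcal C$, the function $e^{-f}$ is the Laplace transform of a stable pair $(S_1,S_2)$ whose coordinates have the law of $S$. With $d\nu=du_1du_2/(u_1u_2)$, define
$$\mathcal Tf(u)=\frac{\mathbb E(u_1/S_1+u_2/S_2)^\beta}{\mathbb ES^{-\beta}},\qquad\mathcal V(f)=\operatorname{Cov}(\log S_1,\log S_2)=\int(e^{-f}-e^{-f_0})\,d\nu .$$
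The last identity follows from $\log S=\int_0^\infty(e^{-u}-e^{-uS})\,du/u$. The map $\mathcal T$ preserves $\mathcal C$ and fixes $f_1$.

**Lemma 11.** There is a nonzero positive measure $\mathfrak m$ on $(0,\infty)^2$ such that the operator
$$\mathcal K\Phi(u)=\int\Phi(p_1/u_1,p_2/u_2)\,\mathfrak m(dp)$$
satisfies
$$\mathcal K[e^{-au_1-bu_2}]=\frac{d_0(u_1/a,u_2/b)}{\mathbb ES^{-\beta}}\quad(a,b>0),\qquad f_0-\mathcal Tf=\mathcal Ke^{-f}.\tag{5.1}$$
The operator $\mathcal K$ is symmetric with respect to $\nu$, and $\mathcal T$ is increasing and concave.

*Proof.* A Gaussian integral over $\mathbb R^4\times\mathbb R^4$ gives
$$\iint e^{-a|y|^2-b|z|^2}|y-z|^{2\beta-4}\,dy\,dz=c\,(ab)^{-2}(1/a+1/b)^{\beta-2}.$$
The right side is a positive multiple of $\partial_a\partial_b\,d_0(1/a,1/b)$. The function $d_0(1/a,1/b)$ tends to zero when $a$ or $b$ tends to infinity. Integrating in both variables yields
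$$d_0(1/a,1/b)=c'\iint e^{-a|y|^2-b|z|^2}\,\frac{|y-z|^{2\beta-4}}{|y|^2|z|^2}\,dy\,dz .$$
Take $\mathfrak m$ to be the suitably normalized image of this measure under $(y,z)\mapsto(|y|^2,|z|^2)$. This gives the first identity. Averaging over $(a,b)=(S_1,S_2)$ gives the second.

Symmetry follows from the substitution $u_l\mapsto p_l/u_l$. The last claim holds because $e^{-f}$ is decreasing and convex in $f$. ∎

For $0<t<1$, consider the following system in $\mathcal C$:
$$\varphi=\mathcal T\chi,\qquad\chi=t\,\mathcal T\varphi+(1-t)f_0 .\tag{5.2}$$

**Lemma 12.** Let $(\varphi_t,\chi_t)$ and $(\varphi_{t'},\chi_{t'})$ be solutions with parameters $t\le t'$. Then both $\varphi_t-\varphi_{t'}$ and $\chi_t-\chi_{t'}$ lie between $0$ and $\frac{t'-t}{1-t}d_0$. In particular, (5.2) has at most one solution.

*Proof.* Put $d=\chi_t-f_1$, $d'=\chi_{t'}-f_1$ and $\mathcal J(d)=\mathcal T^2(f_1+d)-f_1$. The map $\mathcal J$ is increasing, with $0\le\mathcal J\le d_0$ and $\mathcal J(\lambda d)\ge\lambda\mathcal J(d)$ for $\lambda\in[0,1]$. The equation reads $d=t\mathcal J(d)+(1-t)d_0$.

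Let $\lambda\in[0,1]$ be maximal with $d'\ge\lambda d$. Then
$$d'\ge\lambda t\mathcal J(d)+(1-t')d_0=\lambda d+\big(1-t'-\lambda(1-t)\big)d_0 .$$
Since $d_0\ge d$, maximality forces $\lambda\ge(1-t')/(1-t)$.

Now let $\lambda\in[0,1]$ be maximal with $d\ge\lambda d'$. Since $d'\le t\mathcal J(d')+(1-t)d_0$,
$$d\ge\lambda t\mathcal J(d')+(1-t)d_0\ge\lambda d'+(1-\lambda)(1-t)d_0 .$$
This forces $\lambda=1$. Hence $\frac{1-t'}{1-t}d\le d'\le d$. Applying $\mathcal T$ gives the same inequalities for $\varphi_t-f_1$ and $\varphi_{t'}-f_1$. ∎

### 5.2 Convergence to the fixed point

Let $B$ and $B'$ be $(m-1)\times n$ matrices as in Section 4. They share their first $i-1$ rows and are otherwise independent. Let $x$ be a further independent row.

**Proposition 13.** Suppose $i/n\to t\in(0,1)$. Then (5.2) has a solution $(\varphi_t,\chi_t)$. The conditional law of $(x^TQx,x^TQ'x)$ given $B,B'$ converges in probability to the law of $\lambda_0(S_1,S_2)$. Here $\lambda_0>0$ is a constant and $(S_1,S_2)$ has Laplace transform $e^{-\varphi_t}$.

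*Proof.* Define
$$\varphi^n(u)=\frac1n\sum_j(u_1\pi_j+u_2\pi_j')^\beta,$$
$$\chi^n(u)=\frac1n\sum_{l<i}(u_1\rho_l+u_2\rho_l')^\beta+\frac1n\sum_{l\ge i}\big((u_1\rho_l)^\beta+(u_2\rho_l')^\beta\big).$$
We claim that, for fixed $u$,
$$\frac1n\sum_je^{-u_1/\pi_j-u_2/\pi_j'}=e^{-\chi^n(u)}+o_P(1),\qquad\frac1{i-1}\sum_{l<i}e^{-u_1/\rho_l-u_2/\rho_l'}=e^{-\varphi^n(u)}+o_P(1).\tag{5.3}$$
If $u_1u_2=0$, the second relation also holds for the average over $l\ge i$.

Let $E_j$ be the $j$th summand in the first average. For $j=1,2$, express $E_j$ through (4.7). Then replace the weights by those of the matrices with both columns $1$ and $2$ deleted. By Lemma 9 and (4.2), the total error is $o_P(1)$. Deleting these two columns also changes $\chi^n$ by $o_P(1)$, by Lemma 9 and Hölder's inequality.

Given the other columns, the two modified summands are independent. By (4.4) and Lemmas 8 and 10, each has conditional mean $e^{-\chi^n}+o_P(1)$. All these quantities are bounded, so
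$$\mathbb E(E_1-e^{-\chi^n})(E_2-e^{-\chi^n})\to0.$$
Exchangeability of the columns proves the first relation. The others follow in the same way by deleting two rows of the relevant group.

Consider the empirical laws of $(\pi_j,\pi_j')$, of $(\rho_l,\rho_l')_{l<i}$ and of $(\rho_l,\rho_l')_{l\ge i}$. Their second moments are $O_P(1)$. By Skorokhod's theorem, along a subsequence of any given subsequence we may assume that they converge almost surely, together with their moments of order at most one.

Fix a realization of the limit. Let $(\pi,\pi')$ and $(\rho,\rho')$ have the first two limiting laws, and let $\varphi,\chi$ be the limits of $\varphi^n,\chi^n$. Using (5.3) for rational $u$ and then continuity,
$$\mathbb Ee^{-u_1/\pi-u_2/\pi'}=e^{-\chi(u)},\qquad\mathbb Ee^{-u_1/\rho-u_2/\rho'}=e^{-\varphi(u)}.$$
The third limiting law has the same marginals as $(\rho,\rho')$. Hence
$$\varphi(u)=\mathbb E(u_1\pi+u_2\pi')^\beta,\qquad\chi(u)=t\,\mathbb E(u_1\rho+u_2\rho')^\beta+(1-t)\big(u_1^\beta\mathbb E\rho^\beta+u_2^\beta\mathbb E\rho'^\beta\big).$$

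Both $1/\pi$ and $1/\pi'$ are distributed as multiples of $S$. Since $\operatorname{tr}Q\sim n$, we have $\mathbb E\pi=\mathbb E\pi'=1$. So $\pi$ and $\pi'$ both have the law of $S^{-1}/\mathbb ES^{-1}$. Thus $\varphi(1,0)=\varphi(0,1)=:\lambda_0^\beta$ is deterministic, and $\rho$ and $\rho'$ have the same law.

The displayed equations now say that $\varphi/\varphi(1,0)$ and $\chi/\chi(1,0)$ solve (5.2). By Lemma 12, $\varphi^n\to\lambda_0^\beta\varphi_t$ in probability along the full sequence. The proposition follows from (4.1) and (4.4). ∎

### 5.3 The central limit theorem

Let $\mathbb E_i$ denote expectation given the first $i$ rows. By (2.2),
$$F-\mathbb EF=\sum_{i\le m}X_i,\qquad X_i=(\mathbb E_i-\mathbb E_{i-1})\log(x_i^TQ^{(i)}x_i).$$
Lemma 10 gives $\mathbb EX_i^4\le C$. Taking two independent copies of the rows after row $i$, we get
$$\mathbb E_{i-1}X_i^2=\mathbb E_{i-1}\operatorname{Cov}_x\big(\log x^TQx,\ \log x^TQ'x\big),$$
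with $Q,Q'$ as in Proposition 13.

The logarithms have bounded fourth moments. So this expression tends to $\mathcal V(\varphi_t)$ in $L^1$ when $i/n\to t$. By dominated convergence, $n^{-1}\sum_i\mathbb E_{i-1}X_i^2\to\int_0^1\mathcal V(\varphi_t)\,dt$ in $L^1$. The martingale central limit theorem gives
$$\frac{F-\mathbb EF}{\sqrt n}\Rightarrow\mathcal N\Big(0,\int_0^1\mathcal V(\varphi_t)\,dt\Big).$$
This variance is positive, because $f_0-\varphi_t=\mathcal Ke^{-\chi_t}>0$. It remains to show that it equals $4\sigma_\alpha^2$.

### 5.4 The variance

By homogeneity, $\int d_0(1+f_0)^pe^{-f_1}\,d\nu<\infty$ for every $p$. This bound dominates all integrals and remainders below. By (5.1), the system (5.2) reads
$$f_0-\varphi_t=\mathcal Ke^{-\chi_t},\qquad f_0-\chi_t=t\,\mathcal Ke^{-\varphi_t}.\tag{5.4}$$

**Step 1: an antiderivative.** Put
$$\mathcal E(t)=t\,\mathcal V(\varphi_t)+\mathcal V(\chi_t)-\int(f_0-\chi_t)e^{-\chi_t}\,d\nu .$$
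Let $\Delta$ denote the increment from $t$ to $t+\epsilon$. By Lemma 12, $\Delta\varphi$ and $\Delta\chi$ are $O(\epsilon)d_0$, locally uniformly in $t<1$. Taylor expansion gives
$$\Delta\mathcal E=\epsilon\,\mathcal V(\varphi_t)-t\int e^{-\varphi_t}\Delta\varphi\,d\nu-\int(f_0-\chi_t)\,\Delta(e^{-\chi})\,d\nu+O(\epsilon^2).$$
By (5.4) and the symmetry of $\mathcal K$, the last integral equals
$$t\int e^{-\varphi_t}\,\mathcal K\Delta(e^{-\chi})\,d\nu=-t\int e^{-\varphi_t}\Delta\varphi\,d\nu .$$
The two integrals cancel, so $\mathcal E'(t)=\mathcal V(\varphi_t)$. Since $0\le f_0-\chi_t\le td_0$, we have $\mathcal E(0+)=0$. The required variance is therefore $\mathcal E(1-)$.

**Step 2: the endpoint.** As $t\uparrow1$, the functions $\chi_t-f_1$ and $\varphi_t-f_1$ decrease to limits $d$ and $\tilde d$. Apply monotone convergence in (5.4), and subtract from $d_0=\mathcal Ke^{-f_1}$. This gives
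$$\tilde d=\mathcal K[e^{-f_1}(1-e^{-d})],\qquad d=\mathcal K[e^{-f_1}(1-e^{-\tilde d})].\tag{5.5}$$

Let $w=u_1u_2(u_1+u_2)^{\beta-2}$. Apply $ab\,\partial_a\partial_b$ to the first identity in (5.1), set $a=b=S$, and take expectations. We get
$$\mathcal K\big[u_1u_2\,\mathbb ES^2e^{-S(u_1+u_2)}\big]=\beta(1-\beta)w .$$
Also $\mathbb ES^2e^{-\lambda S}=(e^{-\lambda^\beta})''\ge\beta(1-\beta)\lambda^{\beta-2}e^{-\lambda^\beta}$. Hence $\mathcal K(we^{-f_1})\le w$.

Integrate both equations in (5.5) against $we^{-f_1}d\nu$, use symmetry, and add. The result is
$$\int(d+\tilde d)\,we^{-f_1}d\nu\le\int\big(1-e^{-d}+1-e^{-\tilde d}\big)we^{-f_1}d\nu<\infty .$$
Since $1-e^{-y}<y$ for $y>0$, we conclude that $d=\tilde d=0$ almost everywhere.

**Step 3: evaluation.** By dominated convergence,
$$\mathcal E(1-)=2\,\mathcal V(f_1)-\int d_0\,e^{-f_1}\,d\nu .$$
From $\mathbb ES^{-z}=\Gamma(1+z/\beta)/\Gamma(1+z)$ we obtain
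$$\mathcal V(f_1)=\operatorname{Var}\log S=\frac{\pi^2}6\Big(\frac1{\beta^2}-1\Big).$$
The substitution $u=\lambda(p,1-p)$ gives
$$\int d_0\,e^{-f_1}d\nu=\frac1\beta\int_0^1\frac{p^\beta+(1-p)^\beta-1}{p(1-p)}\,dp=\frac2\beta\int_0^1\frac{p^\beta+(1-p)^\beta-1}{p}\,dp=-\frac2\beta\big(\psi(\beta)+\gamma\big).$$
Therefore
$$\int_0^1\mathcal V(\varphi_t)\,dt=\frac{\pi^2}3\Big(\frac1{\beta^2}-1\Big)+\frac2\beta\big(\psi(\beta)+\gamma\big)=4\sigma_\alpha^2 .$$
This completes the proof of Theorem 3. ∎
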